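\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Hm}{\mathcal H^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\cf}{\mathcal F}

\title{On effective resistance in continua of arbitrary length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Georgakopoulos proved that effective resistances converge along every graph approximation of a graph-like continuum of finite length. We determine all Peano continua for which this conclusion holds: they are those in which arcs of small diameter have uniformly small length. We also prove convergence in every geodesic space, whatever its length or dimension, under either of two sharp conditions on the path metrics of the graphs.
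\end{abstract}

\section{Introduction}

A finite graph with edge lengths is an electrical network, and one would like to know which metric spaces inherit an effective resistance from the finite graphs they contain. On fractals, resistances are usually constructed from one specially chosen sequence of networks \cite{AKT,Kigami}. The result closest to ours is due to Georgakopoulos \cite[Theorem~1.1]{G} and allows arbitrary approximations. It concerns the graph-like continua of Thomassen and Vella \cite{TV}. If such a continuum $X$ has finite 1-dimensional Hausdorff measure $\Hm(X)$, then effective resistances converge along every graph approximation of $X$, to a limit that does not depend on the approximation. This was used in \cite{GK} to construct Brownian motion on $X$.

The proof in \cite{G} decomposes almost all of the length of $X$ into pieces resembling edges, and it needs both hypotheses on $X$. In this paper we replace the two by a single condition that is necessary as well as sufficient.

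Let $(X,d)$ be a continuum. A sequence $(G_n)$ of finite graphs contained in $X$ is a \emph{graph approximation} of $X$ if
\begin{enumerate}[({G}1)]
\item $G_n\to X$ in the Hausdorff metric, and
\item for every $\eps>0$ there is $\delta>0$ such that, for almost all $n$, any two points of $G_n$ at distance less than $\delta$ are joined by an arc of $G_n$ of diameter less than $\eps$.
\end{enumerate}
This is Whyburn's $0$-regular convergence \cite{Whyburn}. It includes the graph approximations of \cite{G}, and such a sequence exists exactly when $X$ is a Peano continuum (Section~\ref{secapp}). Each edge has resistance equal to its length in $X$, and $R_{G_n}$ denotes the resulting effective resistance.

The limit has an explicit description. For $Y\subseteq X$ and $p,q\in Y$ put
\begin{equation}\label{defR}
R_Y(p,q):=\inf\sum_{i,j}a_ia_j\,\Hm(\gamma_i\cap\gamma_j),
\end{equation}
where the infimum is over all finite families of $p$--$q$ arcs $\gamma_i\subseteq Y$ and weights $a_i>0$ with $\sum a_i=1$. When $Y$ is a finite graph this is the usual effective resistance (Section~\ref{secres}).

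We say that $X$ \emph{has short arcs} if
\[
\sup\{\Hm(A): A\subseteq X\text{ is an arc of diameter less than }\delta\}\to0\quad\text{as }\delta\to0 .
\]

\begin{theorem}\label{main}
The following are equivalent for a Peano continuum $(X,d)$.
\begin{enumerate}[(i)]
\item $X$ has short arcs.
\item For every graph approximation $(G_n)$ of $X$, and all $p_n,q_n\in G_n$ converging to points $p,q\in X$, the sequence $R_{G_n}(p_n,q_n)$ converges in $[0,\infty]$.
\end{enumerate}
When they hold, the limit is finite and equals $R_X(p,q)$. For graph-like $X$ the theorem remains true if (ii) is restricted to the graph approximations of \cite{G}.
\end{theorem}

A continuum of finite length is Peano \cite{Fremlin}, and it has short arcs because $\Hm$ is then a finite measure without atoms. So the theorem of \cite{G} is a special case. Condition (i) is much weaker than finite length, since it constrains only one arc at a time. Example~1 in Section~\ref{secex} has short arcs and infinite length, and there the resistances converge to $R_X$ even along graphs whose distances converge to the wrong limit.

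If we ask the graphs to respect distances, then no restriction on length or topology is needed at all. Write $d_{G}$ for the path metric of $G$. Call a sequence of finite graphs $G_n\subseteq X$ \emph{dense} if $d(x,G_n)\to0$ for every $x\in X$.

\begin{theorem}\label{geo}
Let $(X,d)$ be any geodesic metric space and $(G_n)$ a dense sequence of finite graphs in $X$. Suppose that one of the following holds:
\begin{enumerate}[(a)]
\item $d_{G_n}(x_n,y_n)\to d(x,y)$ whenever $x_n,y_n\in G_n$ converge to $x,y$;
\item there is a constant $C$ such that $d_{G_n}(x,y)\le C\,d(x,y)$ for all $n$ and $x,y\in G_n$.
\end{enumerate}
Then $R_{G_n}(p_n,q_n)\to R_X(p,q)$ whenever $p_n,q_n\in G_n$ converge to $p,q$.
\end{theorem}

Every compact geodesic space has a sequence as in (a). Both conditions are sharp, even for graph-like $X$: Example~2 shows that we can neither allow a factor $1+c$ in (a), nor replace $Ct$ in (b) by a modulus $\omega(t)$ with $\omega(t)/t\to\infty$ as $t\to0$.

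\begin{corollary}\label{cor}
Let $X$ be a compact geodesic space or a Peano continuum with short arcs. Then $R_X$ is a continuous pseudometric, and the convergence in Theorems \ref{main} and \ref{geo} is uniform: $\sup_{x,y\in G_n}|R_{G_n}(x,y)-R_X(x,y)|\to0$. If $X$ is also graph-like, then $R_X$ is a metric inducing its topology.
\end{corollary}

We do not use the decomposition theorem of \cite{G}. Instead, Section~\ref{secone} characterises the individual sequences $(G_n)$ whose resistances converge in every open subset of $X$: near each arc, the resistance of $G_n$ must be asymptotically at most the length of that arc. The difficulty is that the arcs of $G_n$ following a given arc may all be much too long. In Section~\ref{secconv} we show that their excess length can be confined to disjoint shells around the given arc, where it is used in parallel and so costs nothing in the limit. Averaging over shells is in the spirit of De Giorgi's slicing method in the calculus of variations. The necessity of short arcs is proved in Section~\ref{secnec}.

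\section{Preliminaries}

\subsection{Standard definitions and facts}

We write $N_r(K):=\{x: d(x,K)<r\}$, and `almost all' means all but finitely many. Arcs are oriented, and a single point counts as an arc. An arc $A$ has endpoints $A^0,A^1$ and length $\ell(A)=\Hm(A)$. We use freely that the image of a path contains an arc with the same endpoints. Cutting a sufficiently fine inscribed polygon greedily shows that
\begin{equation}\label{split}
\text{an arc of length $>k\lambda$ can be divided into $k$ subarcs of length $>\lambda$,}
\end{equation}
even if its length is infinite.

A \emph{Peano continuum} is a non-empty, compact, connected, locally connected metric space. In such a space, components of open sets are open and arcwise connected \cite[Chapter~8]{Nadler}. Hence each compact subset of a connected open set $V$ lies in a continuum contained in $V$: cover it by finitely many connected open sets with closures in $V$, and join these closures by arcs.

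The intrinsic metric of $X$ is \emph{compatible} if, whenever $x_n\to x$, there are $x_n$--$x$ arcs with lengths tending to $0$. This holds for geodesic spaces and for Peano continua with short arcs.

An arc $A$ is \emph{$r$-close} to an arc $\gamma$ if $A\subseteq N_r(\gamma)$ and $d(A^i,\gamma^i)<r$ for $i=0,1$. We write $A_n\to A$ if, for every $r>0$, almost every $A_n$ is $r$-close to $A$. If $A_n\to A$ and $A$ is $r$-close to $\gamma$, then by compactness of $A$ almost every $A_n$ is $r$-close to $\gamma$. We need an easy case of Go\l\k{a}b's semicontinuity theorem; see \cite{AO} for the general one.

\begin{lemma}\label{lsc}
If $A_n\to A$ and $O$ is open, then $\liminf\Hm(A_n\cap O)\ge\Hm(A\cap O)$.
\end{lemma}
\begin{proof}
We may assume that $A$ is not a point. Extend a homeomorphism $A\to[0,1]$ to a continuous map $\pi:X\to[0,1]$. The measure $\Hm(A\cap O)$ is the supremum of $\sum_B d(B^0,B^1)$ over finite families of disjoint subarcs $B$ of $A\cap O$ avoiding $A^0,A^1$. Fix such a family.

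If $\pi(B)=[s,t]$, then almost every $A_n$ has a subarc $B_n$ with $\pi(B_n)=[s,t]$ whose endpoints are mapped to $s$ and $t$. Any sequence of points $x_n\in A_n$ has a subsequence converging to a point of $A$, and it follows that $B_n\to B$. Thus the arcs $B_n$ are disjoint, they eventually lie in $O$, and $\liminf\ell(B_n)\ge d(B^0,B^1)$.
\end{proof}

\subsection{Graph-like spaces}

An \emph{edge} of $X$ is an open subset homeomorphic to $(0,1)$ whose closure is an arc, and an \emph{edge-set} is a family of disjoint edges. The space is \emph{graph-like} if deleting some edge-set leaves it totally disconnected.

\begin{lemma}[{\cite{TV}, \cite[Section~2.2]{G}}]\label{gl}
A graph-like continuum $X$ is Peano. For each finite edge-set $F$, the space $X\sm\bigcup F$ has finitely many components. We can choose $F$ so that these have arbitrarily small diameters, or so that two given distinct points lie in different components.
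\end{lemma}

The graph approximations of \cite{G} are the sequences of finite graphs $G_n\subseteq X$ such that
\begin{equation}\label{old}
\begin{minipage}{0.85\textwidth}
if $F$ is a finite edge-set of $X$ and $K$ is a component of $X\sm\bigcup F$, then $G_n\cap K$ is non-empty and connected for almost all $n$.
\end{minipage}
\end{equation}

\subsection{Electrical networks}\label{secres}

A \emph{finite graph} in $X$ is a subspace homeomorphic to a finite simplicial complex of dimension at most 1. Its closed connected subsets are again finite graphs. After making $p,q$ vertices, the effective resistance between them is the least energy $\sum_e i(e)^2\ell(e)$ of a unit $p$--$q$ flow $i$. Edges of infinite length are allowed, and the resistance is $\infty$ if no unit flow has finite energy.

A \emph{$p$--$q$ density in $Y$} is a finite convex combination $f=\sum a_i1_{\gamma_i}$ of indicator functions of $p$--$q$ arcs in $Y$. Writing $\|\cdot\|$ for the norm of $L^2(\Hm)$, definition \eqref{defR} reads
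\[
R_Y(p,q)=\inf_f\|f\|^2 .
\]
For a finite graph this is the effective resistance. Indeed, sending flow $a_i$ along each $\gamma_i$ gives a unit flow of energy at most $\|f\|^2$. Conversely, the electrical current has no directed cycles, so it decomposes into paths, and its absolute value is a density. This description by random paths is well known \cite{AP,LP}; for its counterpart in metric measure spaces see \cite{ADS}.

Densities can be concatenated:
\begin{equation}\label{concat}
\begin{minipage}{0.85\textwidth}
the sum of an $x$--$y$ density and a $y$--$z$ density in $Y$ is pointwise at least some $x$--$z$ density in $Y$.
\end{minipage}
\end{equation}
Given $\sum a_i1_{\gamma_i}$ and $\sum b_j1_{\gamma'_j}$, just assign weight $a_ib_j$ to an $x$--$z$ arc in $\gamma_i\cup\gamma'_j$.

\section{Approximating Peano continua by finite graphs}\label{secapp}

In this section we justify our definition of a graph approximation, and show that such sequences approximate every arc.

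\begin{proposition}\label{oldnew}
If $X$ is a graph-like continuum, then \eqref{old} implies (G1) and (G2).
\end{proposition}
\begin{proof}
Every $x\in X$ has arbitrarily small neighbourhoods $K$ of the kind appearing in \eqref{old}. If $x$ lies in an edge, take a small closed interval of that edge around $x$, and let $F$ consist of the two remaining intervals. Otherwise take $F$ with small components as in Lemma~\ref{gl}, and shorten each of its edges slightly at both ends. The component containing $x$ is still small, and it is now a neighbourhood of $x$.

Cover $X$ by the interiors of finitely many such sets $K$ of diameter less than $\eps$. Almost every $G_n$ meets each of them in a non-empty connected graph. This yields (G1), and also (G2) with $\delta$ a Lebesgue number of the cover.
\end{proof}

A continuum with a graph approximation is locally connected: taking Hausdorff limits of the arcs in (G2) shows that nearby points lie in a small subcontinuum. The converse uses a standard construction; compare \cite[Section~7.5]{BBI}.

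\begin{proposition}\label{exist}
Every compact geodesic space has a graph approximation with $\sup_{x,y\in G_n}|d_{G_n}(x,y)-d(x,y)|\to0$. Every Peano continuum has a graph approximation.
\end{proposition}
\begin{proof}
Let $0<\eta<1$, and let $S$ be a finite set with $N_{\eta^2}(S)=X$. Starting from $S$, add one at a time a geodesic between each two points of $S$ at distance at most $3\eta$. We can keep the union a finite graph with geodesic edges, as follows. Walk along the new geodesic. On first meeting a closed edge $e$ of the old graph, replace the section up to the last point in $e$ by the corresponding subarc of $e$, and continue, ignoring $e$ from then on. The result is a geodesic meeting the old graph in finitely many arcs.

Let $G$ be the final graph. For $x,y\in S$, cut an $x$--$y$ geodesic into at most $d(x,y)/\eta+1$ pieces of length at most $\eta$, and move the division points to nearest points of $S$. This gives $d_G(x,y)\le(1+2\eta)d(x,y)+2\eta^2$. Every point of $G$ is within $d_G$-distance $3\eta$ of $S$, so letting $\eta\to0$ proves the first assertion.

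The second follows because every Peano continuum has a compatible geodesic metric \cite{Bing,Moise}, and by compactness (G1) and (G2) do not depend on the choice of a compatible metric.
\end{proof}

\begin{lemma}\label{chain}
Let $(G_n)$ be a graph approximation of $X$, let $K\subseteq X$ be a continuum, and let $\eps>0$. There is $\eta>0$ such that, for almost all $n$, any two points of $G_n\cap N_\eta(K)$ are joined by an arc in $G_n\cap N_\eps(K)$.

In particular, if $p_n,q_n\in G_n$ converge to the endpoints of an arc $A$, then for almost all $n$ there are $p_n$--$q_n$ arcs $A_n\subseteq G_n$, with $A_n\to A$.
\end{lemma}
\begin{proof}
Take $\delta$ from (G2) for $\eps/2$, and let $\eta:=\min(\delta/3,\eps/2)$. Any two points of $K$ are joined by a finite chain in $K$ with steps shorter than $\eta$. By (G1), for almost all $n$, any two points of $G_n\cap N_\eta(K)$ are therefore joined by a chain in this set with steps shorter than $3\eta$. Apply (G2) to each step. For the last assertion let $\eps$ tend to $0$ slowly with $n$.
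\end{proof}

\section{Reduction to a single arc}\label{secone}

Clearly $R_U(p,q)\le\ell(\gamma)$ for every $p$--$q$ arc $\gamma\subseteq U$. The next theorem says that if the graphs satisfy this crude bound asymptotically in all open sets, then their resistances converge to the exact value.

\begin{theorem}\label{crit}
Let $X$ be a metric space with compatible intrinsic metric, and $(G_n)$ a dense sequence of finite graphs in $X$. The following are equivalent, where $U$ ranges over the open subsets of $X$, and $p_n,q_n\in G_n$ over the sequences converging to points $p,q\in U$.
\begin{enumerate}[(i)]
\item We always have $R_{G_n\cap U}(p_n,q_n)\to R_U(p,q)$.
\item For every rectifiable $p$--$q$ arc $\gamma\subseteq U$ we always have
\begin{equation}\label{onearc}
\limsup_n R_{G_n\cap U}(p_n,q_n)\le\ell(\gamma).
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
Only (ii)$\Rightarrow$(i) needs proof. Join $p$ to $p_n$ and $q_n$ to $q$ by arcs with lengths tending to $0$. They eventually lie in $U$, so \eqref{concat} gives
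\[
\sqrt{R_U(p,q)}\le\sqrt{R_{G_n\cap U}(p_n,q_n)}+o(1).
\]
It remains to show that $\limsup R_{G_n\cap U}(p_n,q_n)\le\|f\|^2$ for each $p$--$q$ density $f=\sum a_i1_{\gamma_i}$ in $U$ of finite norm. The $\gamma_i$ are then rectifiable. We may assume $p\ne q$, since otherwise \eqref{onearc} applies to the trivial arc.

Fix $\eps>0$, and choose $t>0$ such that
\[
\Hm(\gamma_i\cap N_t(\gamma_j))<\Hm(\gamma_i\cap\gamma_j)+\eps\qquad\text{for all }i,j.
\]
Divide each $\gamma_i$ into finitely many non-trivial subarcs of length less than $t$, called \emph{pieces}. By replacing each interior division point with a tiny extra piece, we can arrange that
\begin{equation}\label{adj}
2\sum_{\{B,B'\}\text{ consecutive pieces of }\gamma_i}\sqrt{\ell(B)\ell(B')}<\eps .
\end{equation}
Give the pieces open neighbourhoods $U_B\subseteq U$ such that disjoint pieces have disjoint neighbourhoods. For each division point choose points of $G_n$ converging to it, using $p_n,q_n$ for $p,q$. By (ii), there are densities $f_n^B$ in $G_n\cap U_B$, between the points chosen for $B^0$ and $B^1$, with $\limsup\|f_n^B\|^2\le\ell(B)$.

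Let $F_n^i$ be the sum of $f_n^B$ over the pieces of $\gamma_i$, and $F_n^{ij}$ the sum over those that meet $\gamma_j$. Densities belonging to disjoint pieces are orthogonal. Hence $\langle F_n^i,F_n^j\rangle=\langle F_n^{ij},F_n^{ji}\rangle$, and by \eqref{adj} and the Cauchy--Schwarz inequality,
\[
\limsup_n\|F_n^{ij}\|^2\le\Hm(\gamma_i\cap N_t(\gamma_j))+\eps\le\Hm(\gamma_i\cap\gamma_j)+2\eps .
\]
By \eqref{concat}, the function $\sum_i a_iF_n^i$ dominates a $p_n$--$q_n$ density in $G_n\cap U$. Therefore
\[
\limsup_n R_{G_n\cap U}(p_n,q_n)\le\limsup_n\sum_{i,j}a_ia_j\|F_n^{ij}\|\,\|F_n^{ji}\|\le\|f\|^2+2\eps.\qedhere
\]
\end{proof}

\section{Convergence of effective resistances}\label{secconv}

We now verify \eqref{onearc} under the hypotheses of Theorem~\ref{main}(i) and of Theorem~\ref{geo}. By Theorem~\ref{crit} this proves convergence in every open set, and in particular in $X$.

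\subsection{Averaging over shells}

\begin{definition}
The sequence $(G_n)$ \emph{shadows} a rectifiable arc $\gamma$ if for every $\eps>0$ there is $M<\infty$ with the following property. For every $r>0$ there is $s>0$ such that almost every $G_n$ contains an arc $A$ that is $r$-close to $\gamma$ and satisfies
\[
\ell(A)\le M\qquad\text{and}\qquad\Hm\big((A\cap N_s(\gamma))\sm\gamma\big)<\eps .
\]
\end{definition}

Thus, up to an error $\eps$, the part of $A$ off $\gamma$ lies in the shell $N_r(\gamma)\sm N_s(\gamma)$. What matters is that $s$ does not depend on $n$, and $M$ does not depend on $r$. We will also assume that
\begin{equation}\label{equi}
\begin{minipage}{0.85\textwidth}
for every $\eps>0$ there is $\delta>0$ such that, for almost all $n$, all $x,y\in G_n$ with $d(x,y)<\delta$ satisfy $d_{G_n}(x,y)<\eps$.
\end{minipage}
\end{equation}

\begin{lemma}\label{avg}
If $(G_n)$ satisfies \eqref{equi} and shadows a $p$--$q$ arc $\gamma$, then \eqref{onearc} holds for every open $U\supseteq\gamma$ and all $p_n,q_n\in G_n$ converging to $p,q$.
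\end{lemma}
\begin{proof}
Take $\eps>0$ with $N_{2\eps}(\gamma)\subseteq U$, the corresponding $M$ and $\delta$, and an integer $k\ge1$. Let $r_1:=\min(\eps,\delta/2)$. Recursively, let $r_{i+1}<r_i$ be a value of $s$ that works for $r=r_i$. Almost every $G_n$ contains arcs $A_1,\dots,A_k$ as in the definition for these $k$ pairs $(r,s)$.

For large $n$ we can join the endpoints of $A_i$ to $p_n$ and $q_n$ by arcs of $G_n$ shorter than $\eps$. We obtain a $p_n$--$q_n$ arc $A'_i\subseteq G_n\cap U$ with
\[
A'_i\subseteq\gamma\cup D_i\cup E_i,\qquad\text{where }D_i:=A_i\sm N_{r_{i+1}}(\gamma)\text{ and }\Hm(E_i)<3\eps .
\]
The sets $D_i$ lie in disjoint shells and have measure at most $M$. Hence
\[
\sqrt{R_{G_n\cap U}(p_n,q_n)}\le\Big\|\frac1k\sum_{i=1}^k1_{A'_i}\Big\|\le\sqrt{\ell(\gamma)}+\sqrt{M/k}+\sqrt{3\eps}.
\]
Let $n\to\infty$, then $k\to\infty$, and finally $\eps\to0$.
\end{proof}

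\subsection{Continua with short arcs}

To shadow $\gamma$, we approximate an arc that spends as much length as possible off $\gamma$. Its approximations have no room for any further length very near $\gamma$.

\begin{proof}[Proof of Theorem~\ref{main}, (i)$\Rightarrow$(ii)]
Short arcs and (G2) imply \eqref{equi}. Choose $\delta_0$ so that arcs of diameter less than $\delta_0$ have length at most $1$. Given an arc $\gamma$, let $\cf$ be the family of arcs that can be divided into at most $k$ subarcs of diameter less than $\delta_0$, with $k$ chosen so that $\gamma\in\cf$. All arcs in $\cf$ have length at most $k$. In particular every arc of $X$ is rectifiable, so $R_X$ is finite. We claim that
\begin{equation}\label{closed}
\text{for each $A\in\cf$ there are arcs $A_n\in\cf$ with $A_n\subseteq G_n$ and $A_n\to A$,}
\end{equation}
defined for almost all $n$. Let $B^{(1)},B^{(2)},\dots$ be the subarcs witnessing $A\in\cf$. Lemma~\ref{chain} provides arcs $B_n^{(j)}\to B^{(j)}$ in $G_n$, each starting where the previous one ends. Their diameters are eventually less than $\delta_0$. Follow $B_n^{(1)}$ until it first meets $B_n^{(2)}$, and continue along $B_n^{(2)}$ to its end. Follow the resulting arc until it first meets $B_n^{(3)}$, and so on. This produces an arc $A_n$ made of at most $k$ subarcs of the $B_n^{(j)}$, proving \eqref{closed}.

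Now let $\eps,r>0$, and put
\[
\Delta:=\sup\{\Hm(A\sm\gamma): A\in\cf\text{ is $r$-close to }\gamma\}\le k .
\]
Choose such an $A$ with $\Hm(A\sm\gamma)>\Delta-\eps$. Then choose $s>0$ so that the open set $O:=\{x:d(x,\gamma)>s\}$ satisfies $\Hm(A\cap O)>\Delta-\eps$. Let $A_n$ be as in \eqref{closed}. Almost every $A_n$ is $r$-close to $\gamma$, and so $\Hm(A_n\sm\gamma)\le\Delta$. By Lemma~\ref{lsc}, almost every $A_n$ satisfies $\Hm(A_n\cap O)>\Delta-\eps$. Subtracting gives
\[
\Hm\big((A_n\cap N_s(\gamma))\sm\gamma\big)<\eps .
\]
Thus $(G_n)$ shadows $\gamma$, with $M=k$. Lemma~\ref{avg} and Theorem~\ref{crit} now give $R_{G_n}(p_n,q_n)\to R_X(p,q)$. By Proposition~\ref{oldnew} this covers the graph approximations of \cite{G}.
\end{proof}

\subsection{Geodesic spaces}

Under condition (b), approximating an arc may multiply its length by $C$, so we cannot expect \eqref{closed}. The substitute is that new length is needed only where $G_n$ misses part of the arc.

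\begin{lemma}\label{fill}
Let $(G_n)$ be dense and satisfy (b) with $C\ge1$, and let $A$ be a rectifiable arc. There are numbers $\theta_n\to0$ and arcs $A_n\subseteq G_n$ with $A_n\to A$ such that, for every open $O\subseteq X$,
\[
\Hm\big((A_n\cap O)\sm A\big)\le C\,\Hm\big((A\cap N_{\theta_n}(O))\sm G_n\big)+\theta_n .
\]
In particular, $\ell(A_n)\le C\ell(A)+\theta_n$.
\end{lemma}
\begin{proof}
Parametrise $A$ by arc length as $a:[0,l]\to X$. By compactness, $\eta_n:=\max_{x\in A}d(x,G_n)\to0$. Choose integers $m_n\to\infty$ with $m_n\eta_n\to0$. Let $T:=\{jl/m_n:0\le j\le m_n\}$ and $Z:=T\cup a^{-1}(G_n)$. For $t\in Z$ let $b(t)$ be a point of $G_n$ nearest to $a(t)$. Then $b=a$ on the closed set $Z$, except at finitely many isolated points of $Z$.

On each component $(t,t')$ of $[0,l]\sm Z$, let $b$ traverse a shortest $b(t)$--$b(t')$ arc of $G_n$, called a \emph{filling}. It has length at most $C(t'-t)$, except that we must add $2C\eta_n$ for the at most $2m_n$ components with an endpoint in $T$. Hence $b$ is continuous. Let $A_n$ be a $b(0)$--$b(l)$ arc in its image.

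As $t'-t\le l/m_n$, we can choose $\theta_n\to0$ such that $\theta_n\ge4Cm_n\eta_n$ and each point of a filling is at distance less than $\theta_n$ from each point of the corresponding set $a((t,t'))$. Thus $A_n\to A$. If a filling meets $O$, then $a((t,t'))\subseteq(A\cap N_{\theta_n}(O))\sm G_n$. Summing the lengths of these fillings proves the inequality. For the last assertion take $O=X$ and note that $A_n\cap A\subseteq A\cap G_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{geo}]
Let $\gamma$ be a rectifiable $p$--$q$ arc in an open set $U$. By Theorem~\ref{crit} it suffices to prove \eqref{onearc}.

Assume (a). Choose $r>0$ with $N_{2r}(\gamma)\subseteq U$, and divide $\gamma$ into finitely many subarcs shorter than $r$. Approximate the division points by points of $G_n$, using $p_n,q_n$ at the ends, and join consecutive ones by shortest arcs of $G_n$. These eventually lie in $U$ and have total length at most $\ell(\gamma)+o(1)$. This gives \eqref{onearc}.

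Assume (b), with $C\ge1$. Then \eqref{equi} holds, so by Lemma~\ref{avg} it suffices to shadow $\gamma$. For $M>\ell(\gamma)$ let
\[
\mu(M,r):=\inf\{\Hm(A\cap\gamma): A\text{ is $r$-close to }\gamma,\ \ell(A)<M\}.
\]
As $r$ decreases to $0$, this increases to a limit $\mu(M)\in[0,\ell(\gamma)]$, which is non-increasing in $M$. Given $\eps>0$, we can therefore fix $M$ with $\mu(CM)>\mu(M)-\eps$. In the definition of shadowing it is enough to consider small $r$, so assume $\mu(CM,r)>\mu(M)-\eps$.

Choose an arc $A$ that is $r$-close to $\gamma$ with $\ell(A)<M$ and $\Hm(A\cap\gamma)<\mu(M)+\eps$. Take $A_n$ from Lemma~\ref{fill}. Almost every $A_n$ is $r$-close to $\gamma$ and shorter than $CM$, whence
\[
\Hm(A_n\cap\gamma)\ge\mu(CM,r)>\Hm(A\cap\gamma)-2\eps .
\]
Since $A_n\to A$ and $\gamma$ has finite length, $\Hm((A_n\cap\gamma)\sm A)\to0$. As $A_n\subseteq G_n$, we deduce that $\Hm((A\cap\gamma)\sm G_n)<3\eps$ for almost all $n$.

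Choose $s>0$ with $\Hm((A\cap N_{2s}(\gamma))\sm\gamma)<\eps$. Then $\Hm((A\cap N_{2s}(\gamma))\sm G_n)<4\eps$ for almost all $n$. Estimating the parts of $A_n$ inside and outside $A$ separately, and using Lemma~\ref{fill} with $O=N_s(\gamma)$, we get
\[
\Hm\big((A_n\cap N_s(\gamma))\sm\gamma\big)\le\eps+4C\eps+\theta_n<(4C+2)\eps
\]
for almost all $n$. Since $\eps$ was arbitrary and the length bound $CM$ does not depend on $r$, the sequence shadows $\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The intrinsic metric is compatible, so $R_X$ is continuous by \eqref{concat}. Uniform convergence follows by compactness. By Proposition~\ref{exist} there is a sequence to which one of our theorems applies, so $R_X$ inherits the triangle inequality from finite networks.

Let $X$ be graph-like and $p\ne q$. By Lemma~\ref{gl} there is a finite edge-set $F$ such that every $p$--$q$ arc contains an edge in $F$. Each $p$--$q$ density is then at least $1/|F|$ on some edge in $F$, so $R_X(p,q)\ge\min_{e\in F}\Hm(e)/|F|^2>0$. Finally, a continuous metric on a compact space induces its topology.
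\end{proof}

\section{Short arcs are necessary}\label{secnec}

We show that if $X$ does not have short arcs, then any graph approximation can be spoiled by deleting parts of it. In particular, the failure does not depend on allowing edges of infinite length.

\begin{theorem}\label{nec}
Let $X$ be a Peano continuum that does not have short arcs. There are $x\in X$ and $\lambda>0$ with the following property. For every graph approximation $(G_n)$ there are a graph approximation $(G'_n)$ with $G'_n\subseteq G_n$, and points $p_n,q_n\in G'_n$ converging to $x$, such that $R_{G'_n}(p_n,q_n)\ge\lambda/2$ for almost all $n$. If $(G_n)$ satisfies \eqref{old}, then so does $(G'_n)$.
\end{theorem}

Replacing $q_n$ by $p_n$ for odd $n$ yields a divergent sequence of resistances. Graph approximations exist by Proposition~\ref{exist}, and for graph-like $X$ there is one satisfying \eqref{old} by \cite[Theorem~3.1]{G}. So Theorem~\ref{nec} completes the proof of Theorem~\ref{main}.

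\begin{proof}
By compactness there are $x\in X$ and $\lambda>0$ such that every neighbourhood of $x$ contains an arc of length greater than $18\lambda$. Divide such an arc into three by \eqref{split}. One of the two outer parts avoids $x$. So every neighbourhood of $x$ contains an arc of length greater than $6\lambda$ that avoids $x$.

To \emph{break} a circle $Z$ of a finite graph is to delete an open interval of an edge of the graph lying in $Z$. This reduces the number of circles. Fix $r>0$ and let $U:=N_{2r}(x)$. We claim that
\begin{equation}\label{claim}
\begin{minipage}{0.85\textwidth}
for almost all $n$, successively breaking circles contained in $U$ turns $G_n$ into a graph $G'$ with points $p_n,q_n\in U$ such that $R_{G'}(p_n,q_n)\ge\lambda/2$.
\end{minipage}
\end{equation}

Let $\Sigma:=\{y:d(x,y)=r\}$. The components of $U\sm\{x\}$ are open. So only finitely many of them meet the compact set $\Sigma$, and each does so in a compact set. For each such component $V$ choose a continuum $K_V$ with $\Sigma\cap V\subseteq K_V\subseteq V$. For the other components put $K_V:=\emptyset$. Since no $K_V$ contains $x$, there is an arc $A\subseteq N_r(x)\sm\{x\}$ of length greater than $6\lambda$ that avoids all of them.

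From now on $V$ is the component containing $A$. Choose $\eps>0$ such that $N_{2\eps}(A)$ and $N_{2\eps}(K_V)$ are disjoint subsets of $V$, the first lying in $N_r(x)$. By Lemmas \ref{chain} and \ref{lsc}, almost every $G_n$ contains
\begin{itemize}
\item an arc $A_n\subseteq N_\eps(A)$ of length greater than $6\lambda$, and
\item a connected or empty graph $S\subseteq N_{2\eps}(K_V)$ containing $G_n\cap\Sigma\cap V$.
\end{itemize}
For $S$ take the closure of the component of $G_n\cap N_\eps(K_V)$ containing $G_n\cap K_V$, if the latter set is non-empty.

First break circles of $S$ until what remains of it is a tree $T$, possibly empty. No circle is contained in $T\cup A_n$. So we can go on to break all circles contained in $U$ without touching $T\cup A_n$. The resulting graph $G'$ contains $T\cup A_n$, has no circle in $U$, and satisfies $G'\cap\Sigma\cap V\subseteq T$.

Call $a\in A_n$ an \emph{exit} if some arc of $G'$ from $a$ to $X\sm U$ meets $A_n$ only in $a$. Such an arc starts in the open set $V\cap N_r(x)$, whose frontier is contained in $(\Sigma\cap V)\cup\{x\}$. So it reaches $T$ or $x$ before leaving $U$. If the arcs from two different exits both reached $T$ in this way, or both reached $x$, we would obtain a circle of $G'$ in $U$. Hence there are at most two exits.

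By \eqref{split}, $A_n$ has a subarc $J$ of length greater than $2\lambda$ with no exit in its interior. Let $p_n$ divide $J$ into two parts of length greater than $\lambda$, and let $q_n$ be an endpoint of $J$. An arc of $G'$ that meets $A_n$ exactly in its two endpoints must leave $U$, so both endpoints are exits. Consequently every $p_n$--$q_n$ arc of $G'$ begins by traversing one of the two parts of $J$. Every $p_n$--$q_n$ density is thus at least $t$ on one part and at least $1-t$ on the other, for some $t\in[0,1]$. Its squared norm is at least $\lambda(t^2+(1-t)^2)\ge\lambda/2$, which proves \eqref{claim}.

\medskip
Now let $r=r_n$ tend to $0$ so slowly that \eqref{claim} applies for almost all $n$. Write $U_n$ and $G'_n$ for the corresponding $U$ and $G'$, and let $G'_n:=G_n$ for the remaining $n$. Outside $U_n$ the graphs $G_n$ and $G'_n$ agree, and $G'_n$ meets $U_n$ for almost all $n$. So (G1) persists. When a circle $Z$ is broken, any two surviving points that were joined by an arc $P$ are still joined within $P\cup Z$. Hence, if two points of $G'_n$ are joined by an arc $P$ of $G_n$, then either $P\subseteq G'_n$, or $P$ meets $U_n$ and they are joined in $G'_n\cap(P\cup U_n)$. This gives (G2).

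Finally, let $F$ be a finite edge-set of $X$. A circle that meets an edge of $X$ contains it. So for large $n$ each circle in $U_n$ lies in a single component of $X\sm\bigcup F$, and breaking it preserves \eqref{old}.
\end{proof}

\section{Two examples}\label{secex}

Both spaces below are obtained by attaching arcs, called \emph{bridges}, to $[0,1]$ and taking the path metric. They are geodesic graph-like continua of infinite length.

\medskip
\emph{Example 1: resistances are correct although distances are not.} For each $k\ge1$, consider the $2^k$ closed intervals $I$ of generation $k$ in the construction of the middle-third Cantor set. Join the endpoints of each by a bridge of length $2^{-k}$. Every generation contributes length $1$ to the resulting space $X$.

We check that $X$ has short arcs. Let the \emph{cell} $X_I$ consist of $I$ and all bridges over intervals contained in $I$. It is attached to the rest of $X$ only at the endpoints of $I$. Let $A$ be an arc in a cell of generation $k$, and consider the intervals $I'$ whose bridges have an interior point in $A$. At most two cells of each generation contain an endpoint of $A$, and their bridges contribute at most $4\cdot2^{-k}$ to $\ell(A)$. For each other $I'$, the set $A\cap X_{I'}$ is exactly the bridge over $I'$. These $I'$ are therefore disjoint, and their bridges have total length at most $2^{-k}$. Adding $A\cap[0,1]$ gives $\ell(A)\le6\cdot2^{-k}$. An arc of sufficiently small diameter meets at most one cell of generation $k$, in at most two subarcs, and the rest of it lies in a fixed graph of finite length. So $X$ has short arcs.

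Obtain a graph approximation $(G_n)$ by replacing each cell $X_I$ of generation $n$ with the bridge over $I$. Then $d_{G_n}(0,\frac13)=\frac12$ for all $n$, whereas $d(0,\frac13)=\frac13$. Nevertheless $R_{G_n}\to R_X$ by Theorem~\ref{main}.

\medskip
\emph{Example 2: Theorem~\ref{geo} is sharp.} Let $0<c<1$, and let $\omega:(0,\infty)\to(0,\infty)$ be increasing with $\omega(t)/t\to\infty$ as $t\to0$. We construct $X$ and a graph approximation such that $R_{G_n}(0,1)$ diverges, although
\begin{equation}\label{sharp}
d_{G_n}(x,y)\le(1+c)t+\min\{\omega(t),1/n\}\qquad\text{whenever }t=d(x,y)>0 .
\end{equation}

At stage $n\ge1$, cut $[0,1]$ into $m_n$ equal parts. In the middle of each part that avoids all previously marked intervals, mark a closed interval of length $c4^{-n}/m_n$, and join its endpoints by a bridge of length $c/m_n$. The marked intervals have total length at most $1/3$. We can thus take $m_n$ so large that at least half of the parts are used, and that $\min\{4^nt,1/m_n\}\le\min\{\omega(t),1/n\}$ for all $t>0$. The union of the marked intervals is dense in $[0,1]$, so the resulting space $X$ is graph-like.

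Let $H_n$ be the graph built by stage $n$. Obtain $H'_n$ from it by deleting the interiors of the intervals marked at that stage. The sequence $R_{H_n}(0,1)$ is monotone, and the series and parallel laws give
\[
R_{H'_n}(0,1)-R_{H_n}(0,1)\ge\frac{m_n}2\cdot\frac{c(1-4^{-n})}{m_n}\ge\frac{3c}8 .
\]
So the resistances diverge if $G_n$ alternates between $H_n$ and $H'_n$. On the other hand, $d_{H_n}=d$ on $H_n$. A geodesic of length $t$ between points of $H'_n$ crosses at most $m_nt+1$ deleted intervals. Rerouting it along their bridges gives length at most $\min\{4^nt,(1+c)t+1/m_n\}$. This proves \eqref{sharp}, which also implies (G2).

\section{Outlook}

For graph-like $X$, Corollary~\ref{cor} gives Gromov--Hausdorff convergence of the resistance metrics. This is the geometric input in Croydon's approach to scaling limits of diffusions \cite{Croydon}, and so it offers a route to the processes of \cite{GK} on spaces of infinite length, once a speed measure has been chosen. In general, however, $R_X$ can be degenerate. It vanishes on a square, where any two points are joined by arbitrarily many internally disjoint arcs of bounded length.

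\begin{problem}
Describe geometrically the compact geodesic spaces on which $R_X$ is a metric.
\end{problem}

Theorem~\ref{main} lets the terminals $p_n,q_n$ move, as does the theorem of \cite{G}. If they are held fixed, then short arcs are no longer necessary: consider a star whose arms have length $1$ and diameters tending to $0$. We do not know the exact condition for this weaker form of convergence.

\begin{problem}
For which Peano continua does $R_{G_n}(p,q)$ converge for all $p,q$ and all graph approximations containing $p$ and $q$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AO} G.~Alberti and M.~Ottolini. On the structure of continua with finite length and Go\l\k{a}b's semicontinuity theorem. \emph{Nonlinear Anal.}, 153:35--55, 2017.

\bibitem{AP} N.~Albin and P.~Poggi-Corradini. Minimal subfamilies and the probabilistic interpretation for modulus on graphs. \emph{J. Anal.}, 24:183--208, 2016.

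\bibitem{AKT} P.~Alonso Ruiz, D.~J. Kelleher, and A.~Teplyaev. Energy and Laplacian on Hanoi-type fractal quantum graphs. \emph{J. Phys. A}, 49:165206, 2016.

\bibitem{ADS} L.~Ambrosio, S.~Di Marino, and G.~Savar\'e. On the duality between $p$-modulus and probability measures. \emph{J. Eur. Math. Soc.}, 17:1817--1853, 2015.

\bibitem{Bing} R.~H. Bing. Partitioning a set. \emph{Bull. Amer. Math. Soc.}, 55, 1949.

\bibitem{BBI} D.~Burago, Yu.~Burago, and S.~Ivanov. \emph{A Course in Metric Geometry}. Amer. Math. Soc., 2001.

\bibitem{Croydon} D.~A. Croydon. Scaling limits of stochastic processes associated with resistance forms. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 54:1939--1968, 2018.

\bibitem{Fremlin} D.~H. Fremlin. Spaces of finite length. \emph{Proc. London Math. Soc.}, 64:449--486, 1992.

\bibitem{G} A.~Georgakopoulos. On graph-like continua of finite length. arXiv:1401.5946, 2014.

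\bibitem{GK} A.~Georgakopoulos and K.~Kolesko. Brownian motion on graph-like spaces. arXiv:1405.6580, 2014.

\bibitem{Kigami} J.~Kigami. \emph{Analysis on Fractals}. Cambridge University Press, 2001.

\bibitem{LP} R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem{Moise} E.~E. Moise. Grille decomposition and convexification theorems for compact metric locally connected continua. \emph{Bull. Amer. Math. Soc.}, 55, 1949.

\bibitem{Nadler} S.~B. Nadler. \emph{Continuum Theory: An Introduction}. Marcel Dekker, 1992.

\bibitem{TV} C.~Thomassen and A.~Vella. Graph-like continua, augmenting arcs, and Menger's theorem. \emph{Combinatorica}, 28:595--623, 2008.

\bibitem{Whyburn} G.~T. Whyburn. On sequences and limiting sets. \emph{Fund. Math.}, 25:408--426, 1935.

\end{thebibliography}
\end{document}
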